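\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Polychromatic lens systems]{On the existence of polychromatic lens systems made of a single material}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lens bends different colors by different amounts, and this is usually compensated by combining different glasses. We ask what can be done exactly with one material. For each of $N$ colors we prescribe an incoming and an outgoing wavefront, together with their intensities. We show that $N$ lenses convert all the incoming beams into the outgoing ones, provided these are far enough apart. No symmetry is assumed, the refractive indices $n_i>1$ are any distinct numbers, and the directions of the $i$-th beams may fill any coaxial cones of half angle less than $\arccos(1/n_i)$. As a consequence, $N$ coaxial lenses form a real image of a point that is exactly stigmatic and satisfies the sine condition, with the same magnification, in $N$ colors. No centered system with fewer lenses does this. We also prove that the largest number of colors that a centered system of $k$ lenses can collimate is $2k$.
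\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Guti\'errez and Sabra showed in \cite{GS} that, in the plane and near the optical axis, one lens can turn light of two colors emitted by a point into a parallel beam. They also observed that one lens cannot do this for three colors. This leaves open what a single material can achieve when more lenses are allowed. Here we address that question for any finite number of colors, in three dimensions, and for the two basic tasks of lens design: forming an image and redistributing energy.

The obstacle is dispersion. The refractive index of glass changes with the wavelength, so a lens that is perfect for one color is normally out of focus for the others. The standard remedy combines glasses of different dispersion; the combination is found in the paraxial approximation, and the remaining errors are reduced numerically \cite{K}. Our concern is with exact statements of geometrical optics, in which every ray of every prescribed color goes precisely where it should.

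For two colors and one lens, a point by point construction was proposed by Schulz \cite{S}. Existence near the axis was proved by van Brunt and Ockendon \cite{BO} and in \cite{GS}, using functional differential equations of the kind introduced in \cite{FM,R}. Recently Al Masri, Najjar, Sabra, Said and Sattouf \cite{A} enlarged the range of admissible parameters in \cite{GS} and obtained lenses of revolution in space. These theorems are local, and they do not control the magnification or the intensity. With more surfaces, optical designers work with the rule that each surface can take care of one pair of wavefronts. This rule underlies the numerical method of simultaneous multiple surfaces \cite{MB}, whose limits are examined in \cite{HRW}. We know of no earlier existence theorem for three or more colors, nor of one in which the intensities or the sine condition are prescribed for more than one color.

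Let a material be given whose refractive indices for $N$ colors are $n_1>\dots>n_N>1$. All lenses are made of this material and are surrounded by vacuum. We study three problems.

\smallskip
Problem I: for each color we are given an incoming beam, that is, a family of rays normal to a wavefront and carrying a distribution of energy, and an outgoing beam with the same total energy. Is there one system of lenses that converts each incoming beam into the corresponding outgoing beam?

\smallskip
Problem II: given two points $O,O^*$ and a number $\beta\ne0$, is there a system of lenses between these points that brings the rays of all colors from $O$ to $O^*$, and satisfies Abbe's sine condition with magnification $\beta$ for all colors? Such an image is free of spherical aberration and of coma, and has the same position and size in each color.

\smallskip
Problem III: given an incoming beam for each color, is there a system of lenses that sends all rays into one direction?

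\smallskip
Our main result, Theorem \ref{thm:main}, is that Problem I can be solved with $N$ lenses once the outgoing beams are placed far enough from the incoming ones. The wavefronts and intensities need not be symmetric and may differ from color to color. The result is not local: the directions of the beams of color $i$ may fill any cones about the axis of half angle less than $\arccos(1/n_i)$, which exceeds $48^\circ$ if $n_i\ge1.5$. We deduce in Corollary \ref{cor:abbe} that $N$ lenses of revolution solve Problem II, for any $O$, $O^*$ and $\beta$. Problem III is solved in Theorem \ref{thm:coll} with $N$ curved faces, hence with $\lceil N/2\rceil$ lenses. In Section \ref{sec:nec} we prove that both numbers are optimal among centered systems. Thus \emph{exact imaging in $N$ colors takes precisely $N$ lenses, and exact collimation takes precisely $\lceil N/2\rceil$.} The systems we construct are very long, and they are corrected at the prescribed colors only; see Remark \ref{rmk:final}.

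The proof rests on a separation of scales. The $j$-th face from either end of the system has size $\ep^{-j}$, and is close to the quadric that collimates color $j$ from a point. Seen from this face, all smaller faces together look like a point source. Once color $j$ has been collimated, it is so narrow that it meets the larger faces only near their vertices. This makes the equations for the faces triangular. What remains for each color is an integrability condition across the long central gap. It appears only at order $\ep^{2(N-j)+1}$, but it can be isolated exactly, and it turns out to be a small perturbation of the condition that the ray map be a gradient. Optimal transport and the Schauder fixed point theorem then give the solution. The analytic tools are collected in Section \ref{sec:tools}, which involves no optics.

Finally, we recall the monochromatic theory of Problem I. Single refracting surfaces with prescribed intensities were constructed in \cite{GH}. For a lens between two parallel beams the problem is one of optimal transport \cite{RW}, and the appearance of the quadratic cost in the paraxial limit is familiar from that literature. General wavefronts are treated numerically in \cite{BG}. Already for two spherical wavefronts the exact problem is not a transport problem \cite{M}. For one color, Problem II is the classical problem of two aspheric surfaces \cite{WW}.

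\section{Preliminaries}

We write $X=(x,z)\in\R^2\times\R$, $e=(0,0,1)$, $\bar X=(x,-z)$ and $[X]=X/|X|$. The \emph{axis} is the line $\R e$, and the \emph{inclination} of a vector is its angle with $e$. Discs are closed and centered at the origin unless stated otherwise, and $B_r$ is the disc of radius $r$. Smooth means $C^\infty$ up to the boundary. The group $O(2)$ acts on the variable $x$; invariant functions and equivariant maps are called \emph{symmetric}. We put
\[
\alpha_i=\arccos(1/n_i),\qquad
\nu_{ij}=\begin{cases}n_i&\text{if $j$ is odd},\\ 1&\text{if $j$ is even}.\end{cases}
\]

\begin{definition}\label{def:system}
A \emph{system of $k$ lenses} is given by bounded $C^2$ functions $0<U_1<\dots<U_{2k}$ on $\R^2$. Their graphs are the \emph{faces}, and the material fills the regions $U_{2l-1}<z<U_{2l}$. The system is \emph{centered} if $\nabla U_j(0)=0$ for all $j$.

A \emph{ray of color $i$} is a polygonal path with $2k$ vertices, beginning and ending with half lines, with the following properties. It crosses the $j$-th face at its $j$-th vertex, transversally and from below to above, and meets that face nowhere else. Its successive unit directions $\omega_0,\dots,\omega_{2k}$ obey Snell's law
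\begin{equation}\label{eq:snell}
J_j^\top(\nu_{i,j-1}\,\omega_{j-1}-\nu_{ij}\,\omega_j)=0,
\end{equation}
where $J_j$ is the $3\times2$ Jacobian matrix of $x\mapsto(x,U_j(x))$ at the vertex. We then say that, in color $i$, the system \emph{carries} the oriented line containing the first half line to the one containing the last.
\end{definition}

Thus total reflection and unintended crossings are excluded. As usual, losses by partial reflection are ignored. Only a bounded part of each lens will be lit, so the lenses can be cut off by a cylinder.

\begin{definition}
A \emph{beam} of \emph{aperture} $\theta\in(0,\pi/2)$ is a triple $(\Omega,A,f)$. Here $\Omega=\{\xi\in S^2:\xi\cdot e\ge\cos\theta\}$, the map $A:\Omega\to\R^3$ is smooth, the $1$-form $\xi\cdot dA$ is closed, and $f$ is smooth and positive on $\Omega$. The beam consists of the oriented lines $A(\xi)+\R\xi$, with energy distribution $f\,d\xi$.
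\end{definition}

If $\xi\cdot dA=dh$, these lines are normal to the wavefronts $A+(t-h)\xi$. Conversely, the normals of any smooth surface whose Gauss map is a diffeomorphism onto $\Omega$ have this form. A constant $A$ describes a point source or a point focus.

Our building blocks are the quadrics of Descartes. For $1\le j\le N$ let
\[
F_j(X)=\nu_{j,j-1}|X|-\nu_{jj}\,z,\qquad
\Sigma_j=\{X\neq0:\ F_j(X)=F_j(e),\ [X]\cdot e>1/n_j\}.
\]
This is a sheet of a hyperboloid for odd $j$ and half of an ellipsoid for even $j$. For color $i$ we regard it as separating the index $\nu_{i,j-1}$ below from the index $\nu_{ij}$ above. We need to know how it acts on the colors it was not designed for.

\begin{lemma}\label{lem:quadric}
{\rm(a)} $\Sigma_j$ is the graph, over an open disc or the plane, of a smooth positive function $q_j$ which is radial and monotone in $|x|$. Its radial derivative is less than $\cot\alpha_j$, we have $\partial_zF_j\ne0$ on $\Sigma_j$, and
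\[
q_j(0)=1,\qquad D^2q_j(0)=c_jI,\qquad c_j=\frac{\nu_{j,j-1}}{\nu_{jj}-\nu_{j,j-1}}.
\]

{\rm(b)} Light of color $i\ge j$ leaving the origin with inclination $\theta<\alpha_j$ meets $\Sigma_j$ and is refracted, transversally on both sides. If $i=j$, its new direction is $e$. If $i>j$, it stays in the same half plane bounded by the axis, with inclination $\psi_{ij}(\theta)\in[0,\theta]$, where $\psi_{ij}$ is a smooth odd function with positive derivative.
\end{lemma}

\begin{proof}
The polar radius of $\Sigma_j$ is $\rho=(n_j-1)/(n_j\cos\theta-1)$ for odd $j$, and $\rho=(n_j-1)/(n_j-\cos\theta)$ for even $j$. In both cases $\rho\sin\theta$ has positive derivative on $[0,\alpha_j)$, so $\Sigma_j$ is a graph. The Hessian is found by inserting $|X|=z+|x|^2/2+O(|x|^4)$ in the equation. Since $\nabla F_j=\nu_{j,j-1}[X]-\nu_{jj}e$, the upward normal is $n_je-[X]$ for odd $j$ and $n_j[X]-e$ for even $j$. It makes acute angles with $e$ and with $[X]$. This gives $\partial_zF_j\neq0$, and also (b) for $i=j$.

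Let $\phi$ be the inclination of this normal. For odd $j$ it leans toward the axis, and Snell's law for the colors $j$ and $i$ reads
\[
\sin(\theta+\phi)=n_j\sin\phi=n_i\sin(\psi_{ij}+\phi).
\]
In particular $\sin\phi<1/n_j$, so the radial derivative $\tan\phi$ of $q_j$ lies in $[0,\cot\alpha_j)$. For even $j$ the normal leans away from the axis, $q_j$ decreases, and
\[
\sin(\phi-\theta)=n_j^{-1}\sin\phi=n_i^{-1}\sin(\phi-\psi_{ij}).
\]
Hence $\theta=\Theta_1(\phi)$ and $\psi_{ij}=\Theta_{n_i}(\phi)$, where
\[
\Theta_n(\phi)=\begin{cases}
\arcsin\big((n_j/n)\sin\phi\big)-\phi,& j\text{ odd},\quad |\phi|<\arcsin(1/n_j),\\
\phi-\arcsin\big((n/n_j)\sin\phi\big),& j\text{ even},\quad |\phi|<\pi/2.
\end{cases}
\]
For $1\le n<n_j$ the arguments of the arcsines lie in $(-1,1)$, and $\Theta_n$ is smooth and odd with positive derivative. For fixed $\phi>0$ it decreases with $n$. Since $1<n_i<n_j$ when $i>j$, (b) follows.
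\end{proof}

\section{Some equations in H\"older spaces}\label{sec:tools}

Fix an integer $m\ge2$, and let $|\cdot|_k$ be the norm of $C^{k,1/2}$ on a compact convex domain. We use the following standard facts for $k\ge1$, often without comment.
\begin{enumerate}
\item[(H1)] $C^{k,1/2}$ is a Banach algebra. If $|\Psi|_k\le K$, then $|v\circ\Psi|_k\le C(K)|v|_k$.
\item[(H2)] If $\Phi$ is smooth, then $v\mapsto\Phi(\cdot,v)$ is a $C^1$ map of $C^{k,1/2}$. It is Lipschitz on bounded sets of functions whose graphs lie in a fixed compact subset of the domain of $\Phi$.
\item[(H3)] Closed balls of $C^{k,1/2}$ are compact for uniform convergence, and on them uniform convergence implies convergence in $C^k$.
\end{enumerate}
We call a map \emph{$C^0$-continuous} if it is continuous for uniform convergence on sets bounded in the relevant H\"older norms.

\begin{lemma}\label{lem:ift}
Let $B$ be a disc and $V$ a closed ball about $0$ in $\R^d$. Let $G^0:B\times V\to\R^d$ be smooth, with $G^0(s,0)=0$ and $D_yG^0(s,0)$ invertible for all $s$. There are $r,\eta,C>0$ such that, if $|G-G^0|_m\le\eta$, the equation $G(s,y)=0$ has for each $s$ a unique solution with $|y(s)|\le r$. It satisfies $|y|_m\le C|G-G^0|_m$ and depends $C^0$-continuously on $G$.
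\end{lemma}

\begin{proof}
If first $r$ and then $\eta$ are small, $y\mapsto y-D_yG^0(s,0)^{-1}G(s,y)$ maps $\{|y|\le r\}$ to itself with Lipschitz constant at most $1/2$. This gives existence, uniqueness and continuity. The identity $Dy=-(D_yG)^{-1}D_sG$ gives $|y|_m\le C$ by induction on the order. For small $r$ we can write $G^0(s,y)=M(s,y)y$ with $M$ smooth and invertible. Then $y=-M(s,y)^{-1}(G-G^0)(s,y)$, and (H1) gives the estimate.
\end{proof}

For a $2\times2$ matrix let $\sk M=M_{21}-M_{12}$, and for a planar map let $\curl T=\sk DT$.

\begin{lemma}\label{lem:transport}
Let $g^\pm$ be smooth positive functions with equal integrals on discs $B^\pm$, and let $\iota\in\{1,-1\}$. There are $\eta,C>0$ and a $C^0$-continuous map $\sigma\mapsto T[\sigma]$, defined for functions on $B^+$ with $|\sigma|_{m-1}\le\eta$, such that $T=T[\sigma]$ is a diffeomorphism of $B^+$ onto $B^-$ with
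\[
g^-(T)\det DT=g^+,\qquad \curl T=\sigma,\qquad |T|_m+|T^{-1}|_m\le C.
\]
If $g^\pm$ are symmetric, then $T[0]$ is symmetric and $\iota\,T[0](s)\cdot s\ge0$.
\end{lemma}

\begin{proof}
We use the following theorem \cite{D,U}; see also \cite{C}. Given smooth positive densities of equal mass on two discs, there is a smooth function $\Phi$ with $D^2\Phi>0$, unique up to a constant, whose gradient is a diffeomorphism between the closed discs taking the first density to the second. Apply it to $g^+$ and $g^-(\iota\,\cdot)$, and put $T_0=\iota\nabla\Phi$ and $H=DT_0$. This will be $T[0]$; the last assertion follows from the uniqueness and convexity of $\Phi$.

Extend $g^-$ smoothly to the plane, let $r$ be the radius of $B^-$, and define
\[
\mathcal F(T,c)=\Big(g^-(T)\det DT-c\,g^+,\ \curl T,\ (|T|^2-r^2)\big|_{\partial B^+}\Big).
\]
This is a $C^1$ map from $C^{m,1/2}(B^+;\R^2)\times\R$ to $C^{m-1,1/2}(B^+)^2\times C^{m,1/2}(\partial B^+)$, and $\mathcal F(T_0,1)=0$. Its derivative there in the direction $(HV,a)$ is
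\[
\big(\dv(g^+V)-a\,g^+,\ \curl(HV),\ \mu\,V\cdot\mathbf n\big),
\]
where $\mathbf n$ is the outer normal and $\mu=\partial_{\mathbf n}|T_0|^2>0$. We claim that it takes each value $(h_1,h_2,h_3)$ exactly once.

The divergence theorem determines $a$. With this $a$, the Neumann problem $\Delta\chi=h_1+ag^+$, $\partial_{\mathbf n}\chi=g^+h_3/\mu$ has a solution $\chi\in C^{m+1,1/2}$. Let $\Gamma$ be the rotation by $\pi/2$. The first and third equations hold exactly when $g^+V=\nabla\chi+\Gamma\nabla\psi$, with $\psi\in C^{m+1,1/2}$ vanishing on $\partial B^+$. The second equation then becomes
\[
\dv\big(\Gamma^\top H\,\Gamma\,\nabla\psi/g^+\big)=h_2-\curl(H\nabla\chi/g^+).
\]
The matrix $H$ is smooth, symmetric and definite, so this Dirichlet problem has a unique solution in $C^{m+1,1/2}$ \cite[Chapter 6]{GT}. This proves the claim.

By the inverse function theorem, for small $\eta$ the equation $\mathcal F(T,c)=(0,\sigma,0)$ has a unique solution in a small closed ball about $(T_0,1)$. The symmetric part of $\iota DT$ is positive definite, so $T$ is an embedding. It maps $\partial B^+$ into $\partial B^-$, hence $B^+$ onto $B^-$. Integrating the first equation gives $c=1$. The bound for $T^{-1}$ follows from that for $T$ and the lower bound on $\det DT$. Continuity follows from (H3) and uniqueness.
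\end{proof}

The next lemma recovers a function from its gradient on a variable domain, with a gain of one derivative.

\begin{lemma}\label{lem:potential}
Let $0<r<R$. There are $\eta,C>0$ and a $C^0$-continuous map $\mathcal W$ which assigns to $\Psi,b\in C^{m,1/2}(B_r;\R^2)$, with $|\Psi-\id|_m\le\eta$, a function $w=\mathcal W(\Psi,b)\in C^{m+1,1/2}(\R^2)$ supported in $B_R$, such that:
\begin{enumerate}
\item[(a)] $|w|_{m+1}\le C|b|_m$;
\item[(b)] if the form $b\cdot d\Psi$ is closed, then $(\nabla w)\circ\Psi=b$ on $B_r$;
\item[(c)] if $\Psi$ and $b$ are symmetric, so is $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the extension operator given by higher order reflection along the radii, followed by a radial cutoff supported in the interior of $B_R$. It is bounded in $C^0$ and in $C^{m,1/2}$, and it commutes with $O(2)$. For small $\eta$, the map $\hat\Psi=\id+\mathcal E(\Psi-\id)$ is a diffeomorphism of $B_R$ with $|\hat\Psi^{-1}|_m\le C$. So $\hat b=(\mathcal Eb)\circ\hat\Psi^{-1}$ satisfies $|\hat b|_m\le C|b|_m$. Take a smooth radial function $\rho$ of integral one supported in $B_{r/2}$, and set
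\[
\mathcal P\hat b(x)=\int\rho(a)\int_0^1\hat b\big(a+t(x-a)\big)\cdot(x-a)\,dt\,da.
\]
Costabel and McIntosh proved that $\mathcal P$ is a pseudodifferential operator of order $-1$; in particular it is bounded from $C^{m,1/2}(B_R)$ to $C^{m+1,1/2}(B_R)$ \cite[Theorem 3.2 and Remark 3.5]{CM}. Let $w=\zeta\,\mathcal P\hat b$, where $\zeta$ is a radial cutoff supported in the interior of $B_R$ and equal to one on $B_{(r+R)/2}$. Properties (a) and (c) and the continuity follow from these formulas.

Since $m\ge2$, for small $\eta$ the set $\Psi(B_r)$ is convex, contains $B_{r/2}$, and lies in the interior of $B_{(r+R)/2}$. If $b\cdot d\Psi$ is closed, then $\hat b=\nabla v$ on this set for some $v$, and there $w=v-\int\rho v$. This proves (b).
\end{proof}

\section{Systems of $N$ lenses: Problems I and II}\label{sec:main}

The following theorem solves Problem I.

\begin{theorem}\label{thm:main}
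Let $n_1>\dots>n_N>1$ and $m\ge2$. For $1\le i\le N$, let $(\Omega_i,A_i,f_i)$ and $(\Omega_i^*,A_i^*,f_i^*)$ be beams with apertures less than $\arccos(1/n_i)$ and with $\int f_i\,d\xi=\int f_i^*\,d\xi$. Then for every sufficiently large $L$ there are a system of $N$ lenses, with $C^{m+1}$ faces contained in $0<z<L$, and $C^m$ diffeomorphisms $\tau_i:\Omega_i\to\Omega_i^*$, such that for each $i$:
\begin{enumerate}
\item[(a)] in color $i$, the system carries $A_i(\xi)+\R\xi$ to $Le+A_i^*(\tau_i(\xi))+\R\,\tau_i(\xi)$, for all $\xi\in\Omega_i$;
\item[(b)] $\tau_i$ takes the measure $f_i\,d\xi$ to $f_i^*\,d\xi$.
\end{enumerate}
If all the beams are symmetric, the faces can be taken to be surfaces of revolution, and the $\tau_i$ to be any prescribed symmetric diffeomorphisms satisfying {\rm(b)}.
\end{theorem}

\subsection{Derivation of the equations}\label{subsec:setup}

Write $L=\ep^{-N-1}$. We treat the two halves of the system alike, and distinguish them by a sign. The sign $+$ refers to the lower half, and $(\Omega_i^+,A_i^+,f_i^+)=(\Omega_i,A_i,f_i)$. The sign $-$ refers to the upper half, seen through the reflection $X\mapsto Le+\bar X$ and with the light reversed. The outgoing beams then become the incoming beams
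\[
\Omega_i^-=\Omega_i^*,\qquad A_i^-(\xi)=\overline{A_i^*(-\bar\xi)},\qquad f_i^-(\xi)=f_i^*(-\bar\xi).
\]
A formula written without signs holds for each sign.

\smallskip
\textbf{Model rays.} Fix a color $i$ and $\xi\in\Omega_i^\pm$, and put $\omega_0^0=\xi$. For $1\le j\le i$, let $X_j^0=(x_j^0,z_j^0)$ be the point of $\Sigma_j$ in the direction $\omega_{j-1}^0$, and let $\omega_j^0$ be the direction into which color $i$ is refracted there. This is possible by Lemma \ref{lem:quadric}, because the inclinations do not increase and $\alpha_i\le\alpha_j$. We have $\omega_i^0=e$, and we put $X_j^0=\omega_j^0=e$ for $j>i$.

By the same lemma, $\xi\mapsto x_i^0$ is a smooth symmetric diffeomorphism of $\Omega_i^\pm$ onto a disc $B_i^\pm$. We label the lines of the beam by $s=x_i^0\in B_i^\pm$. In this variable the energy has a smooth positive density $g_i^\pm$, and $\int g_i^+=\int g_i^-$.

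\smallskip
\textbf{The faces.} Choose $R_j$ so that $B_{R_j}$ lies in the domain of $q_j$ and contains in its interior the points $x_j^0$ of all model rays. We multiply the radial derivative of $q_j$ by a cutoff with values in $[0,1]$, equal to one near $B_{R_j}$ and compactly supported in that domain, and keep the name $q_j$ for the resulting function. It is now smooth and positive on $\R^2$ and constant near infinity.

Consider the segment from $0$ to $X_j^0$ and the half line $X_j^0+t\omega_j^0$, $t\ge0$. Each is vertical or moves radially away from the axis, with an inclination $\theta<\alpha_j$. The derivative of $z-q_j(x)$ along it is therefore at least $\cos\theta-\cot\alpha_j\sin\theta>0$. By compactness there is $c>0$ such that
\begin{equation}\label{eq:transversal}
\frac{d}{dt}\big(z-q_j(x)\big)\ge c\quad\text{along all these segments and half lines.}
\end{equation}

Since $\partial_zF_j\ne0$, there is a smooth function $Z_j(x,t)$, for $x$ near $B_{R_j}$ and small $t$, with $Z_j(x,0)=q_j(x)$ and $F_j(x,Z_j(x,t))=F_j(e)+t$. Given small functions $w_j^\pm\in C^{m+1,1/2}(\R^2)$ supported in $B_{R_j}$, let $u_j=Z_j(x,w_j(x))$ on $B_{R_j}$ and $u_j=q_j$ elsewhere. Then
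\begin{equation}\label{eq:uw}
F_j(x,u_j(x))=F_j(e)+w_j(x)\ \text{ on }B_{R_j},\qquad |u_j-q_j|_{m+1}\le C|w_j|_{m+1}.
\end{equation}
The faces of the system will be
\[
U_j(x)=\ep^{-j}u_j^+(\ep^jx),\qquad U_{2N+1-j}(x)=L-\ep^{-j}u_j^-(\ep^jx),\qquad 1\le j\le N.
\]

\smallskip
\textbf{The rays.} Write the vertices of a path of color $i$ as $\ep^{-j}X_j^+$ and $Le+\ep^{-j}\bar X_j^-$, where $X_j=(x_j,u_j(x_j))$. Let $\xi^\pm\in\Omega_i^\pm$ be the directions of the two lines it is meant to join, and put
\begin{equation}\label{eq:omega}
X_0^\pm=A_i^\pm(\xi^\pm),\qquad X_{N+1}^\pm=e+\ep\bar X_N^\mp,\qquad
\omega_j=[X_{j+1}-\ep X_j],\quad 0\le j\le N.
\end{equation}
The vectors $\omega_N^+$ and $\omega_N^-=-\bar\omega_N^+$ both describe the central segment. Let $J_j$ be the Jacobian matrix of $x\mapsto(x,u_j(x))$ at $x_j$. The path joins the two lines and obeys \eqref{eq:snell} if, for both signs,
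\begin{equation}\label{eq:system}
\omega_0=\xi,\qquad S_j:=J_j^\top(\nu_{i,j-1}\,\omega_{j-1}-\nu_{ij}\,\omega_j)=0,\quad1\le j\le N.
\end{equation}

Our unknowns are the functions $w=(w_j^\pm)$ and one further function $\sigma_i$ on each $B_i^+$. Fix signs $\iota_i$, and let $T_i=T[\sigma_i]:B_i^+\to B_i^-$ be given by Lemma \ref{lem:transport} for $g_i^\pm$ and $\iota_i$. We shall join the line labeled $s$ to the line labeled $T_i(s)$. This defines $\tau_i(\xi^+)=-\bar\xi^-$, and part (b) of the theorem holds automatically.

\subsection{Proof of Theorem \ref{thm:main}}

Set
\[
\delta_i=\ep+\sum_{j>i}\big(|w_j^+|_{m+1}+|w_j^-|_{m+1}\big),\quad 0\le i\le N,\qquad \delta=\delta_0.
\]
We assume that $\delta$ and all $|\sigma_i|_{m-1}$ are smaller than a constant $\eta_0$, and we write $O_k(t)$ for a quantity with $|\cdot|_k\le Ct$. The constants $\eta_0$ and $C$ depend only on the indices, the beams and $m$. In Steps \ref{st:outer}--\ref{st:curl} the color $i$ is fixed. We first construct paths that obey Snell's law everywhere except at the two faces numbered $i$.

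\begin{step}\label{st:outer}
For each sign there are maps $x_1,\dots,x_i$ on $B_i^\pm$ such that $\omega_0=\xi$, $S_j=0$ for $j<i$, and
\[
X_j=X_j^0+O_m(\delta),\qquad\omega_{j-1}=\omega_{j-1}^0+O_m(\delta),\qquad 1\le j\le i.
\]
In particular $x_i=\id+O_m(\delta)$.
\end{step}

\begin{proof}
We trace the rays forward, starting from $X_0$ and $\omega_0=\xi$. Suppose $X_{j-1}$ and $\omega_{j-1}$ are known. Let $G(s,t)$ be the value of $z-u_j(x)$ at the point
\[
\ep X_{j-1}(s)+\big(|X_j^0(s)|+t\big)\,\omega_{j-1}(s),
\]
and let $G^0(s,t)$ be the value of $z-q_j(x)$ at $X_j^0+t\omega_{j-1}^0$. Then $G-G^0=O_m(\delta)$, $G^0(s,0)=0$, and $\partial_tG^0(s,0)\ge c$ by \eqref{eq:transversal}. Lemma \ref{lem:ift} gives a zero $t=O_m(\delta)$, and we let $X_j$ be the corresponding point. It follows that $\nabla u_j(x_j)=\nabla q_j(x_j^0)+O_m(\delta)$. If $j<i$, we define $\omega_j$ by Snell's law. By Lemma \ref{lem:quadric}(b) it is a smooth function of $\omega_{j-1}$ and $\nabla u_j(x_j)$ near their model values, so $\omega_j=\omega_j^0+O_m(\delta)$.
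\end{proof}

We now compose the maps of sign $-$ with $T_i$, so that all maps are defined on $B_i^+$. Then $x_i^+=\id+O_m(\delta)$ and $x_i^-=T_i+O_m(\delta)$. In the next step we connect these two points through the larger faces. It is essential that the estimate involves only $\delta_i$.

\begin{step}\label{st:inner}
There are maps $x_j^\pm$, $i<j\le N$, on $B_i^+$ such that $S_j=0$ for $i<j\le N$, and
\begin{equation}\label{eq:inner}
X_{j+1}=e+O_m(\delta_i),\qquad\omega_j=e+O_m(\delta_i),\qquad i\le j\le N.
\end{equation}
\end{step}

\begin{proof}
For $i=N$ this is immediate from \eqref{eq:omega}. For $i<N$, let $y=(x_j^\pm)_{j>i}$ vary near $0$, and let $G(s,y)=(S_j^\pm)_{j>i}$. This is a smooth function of $\ep$, of $\ep X_i^\pm(s)$, and of $x_j$, $u_j(x_j)$, $\nabla u_j(x_j)$ for $j>i$. Let $G^0(y)$ be obtained by putting $\ep=0$ and $u_j=q_j$. Then $G-G^0=O_m(\delta_i)$ by \eqref{eq:uw}, and $G^0(0)=0$.

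When $\ep=0$ we have $\omega_{j-1}=[X_j]=(x_j,1)+O(|x_j|^2)$ and $\omega_N=e$. Hence the linear part of $G^0$ has components $a_{ij}x_j-\nu_{ij}x_{j+1}$, where $x_{N+1}$ is read as $0$ and
\begin{equation}\label{eq:a}
a_{ij}=\nu_{i,j-1}+(\nu_{i,j-1}-\nu_{ij})\,c_j=\frac{n_j-n_i}{n_j-1}\neq0,
\end{equation}
for either parity of $j$. This linear map is triangular and invertible. Lemma \ref{lem:ift} gives $y=O_m(\delta_i)$, which implies \eqref{eq:inner}.
\end{proof}

Next we measure how far the central segments are from being normal to a wavefront. Put $\gamma_i=\prod_{j>i}(\nu_{i,j-1}/a_{ij})\ne0$, and define a function $\Lambda_i$ on $B_i^+$ by
\begin{equation}\label{eq:Lambda}
d(\omega_N^+\cdot dX_N^+)=\gamma_i^2\,\ep^{2(N-i)+1}\,\Lambda_i\;ds_1\wedge ds_2.
\end{equation}

\begin{step}\label{st:curl}
$\Lambda_i=\sigma_i+O_{m-1}(\delta)$.
\end{step}

\begin{proof}
Let $D$ denote differentiation in $s$. For $i\le j\le N$, \eqref{eq:omega} and \eqref{eq:inner} give
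\[
D\omega_j=Q_j\,(DX_{j+1}-\ep DX_j),\qquad
Q_j=\frac{I-\omega_j\omega_j^\top}{|X_{j+1}-\ep X_j|}=I-ee^\top+O_m(\delta).
\]
Introduce the rescaled derivatives $Y_j=\ep^{i-j}Dx_j$ for $i\le j\le N$. Let also $Y_{N+1}^\pm=Y_N^\mp$, and let $J_{N+1}^\pm$ be $J_N^\mp$ with the sign of its last row changed. With these conventions,
\[
DX_j=\ep^{j-i}J_jY_j,\qquad i\le j\le N+1.
\]
The first two rows of every $J_k$ form the identity matrix. Therefore
\begin{equation}\label{eq:JQJ}
J_k^\top Q_jJ_l=I+O_m(\delta)\qquad\text{for } i\le j\le N\text{ and } i\le k,l\le N+1.
\end{equation}
Differentiate $S_j=0$ for $i<j\le N$, and multiply by $\ep^{i-j}$. We obtain
\begin{equation}\label{eq:jacobi}
M_jY_j-\nu_{i,j-1}\,J_j^\top Q_{j-1}J_{j-1}\,Y_{j-1}-\ep\,\nu_{ij}\,J_j^\top Q_jJ_{j+1}\,Y_{j+1}=0,
\end{equation}
where
\[
M_j=\big((\nu_{i,j-1}\omega_{j-1}-\nu_{ij}\omega_j)\cdot e\big)\,D^2u_j(x_j)+J_j^\top(\nu_{i,j-1}Q_{j-1}+\ep\,\nu_{ij}Q_j)J_j.
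\]
The Hessian $D^2u_j(x_j)$ equals $c_jI+O_{m-1}(\delta)$, so $M_j=a_{ij}I+O_{m-1}(\delta)$.

We read \eqref{eq:jacobi}, for both signs together, as a linear system in $C^{m-1,1/2}$ for the unknowns $Y_j^\pm$, $i<j\le N$. Its data are $Y_i^+=I+O_{m-1}(\delta)$ and $Y_i^-=DT_i+O_{m-1}(\delta)$. Its coefficients differ by $O_{m-1}(\delta)$ from those of the invertible system $a_{ij}Y_j=\nu_{i,j-1}Y_{j-1}$. A Neumann series gives
\begin{equation}\label{eq:YN}
Y_N^+=\gamma_iI+O_{m-1}(\delta),\qquad Y_N^-=\gamma_iDT_i+O_{m-1}(\delta).
\end{equation}
This also holds for $i=N$, with $\gamma_N=1$.

The left side of \eqref{eq:Lambda} has coefficient $\sk\big((DX_N^+)^\top D\omega_N^+\big)$, and
\[
(DX_N^+)^\top D\omega_N^+=\ep^{2(N-i)+1}\,(J_N^+Y_N^+)^\top Q_N^+\big(J_{N+1}^+Y_N^--J_N^+Y_N^+\big).
\]
By \eqref{eq:JQJ} and \eqref{eq:YN}, $\Lambda_i=\sk(DT_i-I)+O_{m-1}(\delta)=\sigma_i+O_{m-1}(\delta)$.
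\end{proof}

We turn to the remaining equation $S_i=0$. Differentiating \eqref{eq:uw} gives $J_i^\top(\nu_{i,i-1}[X_i]-\nu_{ii}e)=\nabla w_i(x_i)$. Hence
\begin{equation}\label{eq:b}
S_i=\nabla w_i(x_i)+b_i,\qquad
b_i:=J_i^\top\big(\nu_{i,i-1}(\omega_{i-1}-[X_i])-\nu_{ii}(\omega_i-e)\big).
\end{equation}
From \eqref{eq:omega} we have $\omega_{i-1}-[X_i]=O_m(\ep)$. Together with \eqref{eq:inner} this yields
\begin{equation}\label{eq:bbound}
b_i=O_m(\delta_i).
\end{equation}
We apply Lemma \ref{lem:potential} to the discs $B_i^\pm\subset B_{R_i}$, and define, using the paths of color $i$,
\[
\tilde w_i^+=-\mathcal W(x_i^+,b_i^+),\qquad
\tilde w_i^-=-\mathcal W(x_i^-\circ T_i^{-1},\,b_i^-\circ T_i^{-1}),\qquad
\tilde\sigma_i=\sigma_i-\Lambda_i.
\]

\begin{step}\label{st:fixed}
For all small $\ep$, the map $(w,\sigma)\mapsto(\tilde w,\tilde\sigma)$ has a fixed point with $\delta\le C\ep$.
\end{step}

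\begin{proof}
By \eqref{eq:bbound} and Step \ref{st:curl}, there is $C_*$ such that
\[
|\tilde w_i^\pm|_{m+1}\le C_*\delta_i,\qquad|\tilde\sigma_i|_{m-1}\le C_*\delta_0.
\]
Define $K_N,K_{N-1},\dots,K_0$ in this order by $K_i=C_*(1+2\sum_{j>i}K_j)$. Let $\mathcal K$ be the set of $(w,\sigma)$ with
\[
\operatorname{supp}w_i^\pm\subset B_{R_i},\qquad|w_i^\pm|_{m+1}\le K_i\,\ep,\qquad|\sigma_i|_{m-1}\le K_0\,\ep,\qquad 1\le i\le N.
\]
For small $\ep$ our smallness assumptions hold on $\mathcal K$. On $\mathcal K$ we have $C_*\delta_i\le K_i\ep$, so $\mathcal K$ is mapped into itself. It is convex, and compact for uniform convergence by (H3).

Fix $\ep$, and let a sequence in $\mathcal K$ converge uniformly. By (H3) and Lemma \ref{lem:transport}, the $u_j$ converge in $C^{m+1}$, and $T_i$, $T_i^{-1}$ converge in $C^m$. By Lemma \ref{lem:ift} and (H3), all the $X_j$ and $\omega_j$ converge in $C^m$ to the maps belonging to the limit. Hence so do $b_i$ and $\Lambda_i$, uniformly. With Lemma \ref{lem:potential} this shows that the map is continuous, and Schauder's theorem \cite[Theorem 11.1]{GT} applies.
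\end{proof}

\begin{step}\label{st:snell}
At a fixed point, \eqref{eq:system} holds for every color.
\end{step}

\begin{proof}
Fix $i$. Only $S_i=0$ remains to be proved, and we use the classical argument of Malus and Dupin \cite[Section 3.3]{BW}. Since $\tilde\sigma_i=\sigma_i$, we have $\Lambda_i=0$, so $\omega_N^+\cdot dX_N^+$ is closed. The identity
\[
d|X_{j+1}-\ep X_j|=\omega_j\cdot dX_{j+1}-\ep\,\omega_j\cdot dX_j
\]
shows that $\omega_j\cdot dX_j$ is closed if and only if $\omega_j\cdot dX_{j+1}$ is. Since $\omega_N^+\cdot dX_{N+1}^+=-\ep\,\omega_N^-\cdot dX_N^-$, the form $\omega_N\cdot dX_N$ is closed for both signs. The form $\omega_0\cdot dX_0$ is closed by the definition of a beam. Finally,
\[
S_j\cdot dx_j=\nu_{i,j-1}\,\omega_{j-1}\cdot dX_j-\nu_{ij}\,\omega_j\cdot dX_j,
\]
and this vanishes for $j\neq i$. Going up from $j=0$, we find that $\omega_{i-1}\cdot dX_i$ is closed. Going down from $j=N$, we find that $\omega_i\cdot dX_i$ is closed. Hence $S_i\cdot dx_i$ is closed, and by \eqref{eq:b} so is $b_i\cdot dx_i$. Since $\tilde w_i=w_i$, Lemma \ref{lem:potential}(b) gives $\nabla w_i(x_i)=-b_i$. That is, $S_i=0$.
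\end{proof}

\begin{step}\label{st:physical}
For small $\ep$, the $U_j$ define a system of lenses in $0<z<L$, and the paths are rays in the sense of Definition \ref{def:system}.
\end{step}

\begin{proof}
The $u_j$ lie between two positive constants independent of $\ep$. So the faces lie in disjoint horizontal slabs, in the right order, inside $0<z<L$. All directions $\omega_j$ are within $C\ep$ of the model directions, so the height increases along each path. The slab of a face is therefore met only by the two pieces of the path adjacent to the vertex on that face.

Rescale, and reflect if necessary, so that the face is the graph of $u_j$. Within the slab, these two pieces are within $C\ep$, in position and direction, of the segment and the half line in \eqref{eq:transversal}. Also $|\nabla u_j-\nabla q_j|\le C\ep$. Hence $z-u_j(x)$ has derivative at least $c/2$ along both pieces. So the path crosses the face exactly once, transversally and from below to above.
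\end{proof}

This proves (a) and (b). One assertion is left.

\begin{step}\label{st:sym}
The statement about symmetric beams holds.
\end{step}

\begin{proof}
A symmetric diffeomorphism between discs has the form $s\mapsto\pm t(|s|)\,s/|s|$ with $t\geq0$, and conservation of energy determines $t$. So we can choose $\iota_i$ such that $T[0]$ corresponds to the prescribed $\tau_i$. Let $\mathcal K'\subset\mathcal K$ be the closed convex set on which $\sigma=0$ and all $w_j^\pm$ are symmetric. On $\mathcal K'$ the maps of Steps \ref{st:outer} and \ref{st:inner} are symmetric, by the uniqueness in Lemma \ref{lem:ift}. Hence $\tilde w$ is symmetric. The form $\omega_N^+\cdot dX_N^+$ is invariant under $O(2)$, so it equals $h(|s|)\,d|s|$ for some $h$ and is closed. Hence $\tilde\sigma=0$. Thus $\mathcal K'$ is mapped into itself, and the fixed point can be taken in $\mathcal K'$.
\end{proof}

Theorem \ref{thm:main} is proved.

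\begin{remark}
The colors are not sent through separate parts of the lenses. On the rescaled $j$-th face, color $j$ lights a region containing a fixed disc about the axis, and every other color has rays passing within $C\ep$ of the axis.
\end{remark}

\subsection{Exact imaging}

Take $O=0$ and $O^*=Le$. The sine condition with magnification $\beta$ says that the horizontal part of the initial direction of each ray is $\beta$ times the horizontal part of its final direction \cite[Section 4.5]{BW}.

\begin{corollary}\label{cor:abbe}
Let $L>0$, $\beta\ne0$ and $m\ge2$. Let $0<\theta,\theta^*<\arccos(1/n_N)$ satisfy $\sin\theta=|\beta|\sin\theta^*$. There is a system of $N$ lenses of revolution, with $C^{m+1}$ faces in $0<z<L$, with the following property. In each of the $N$ colors, every ray leaving $0$ with inclination at most $\theta$ passes through $Le$ and satisfies the sine condition with magnification $\beta$.
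\end{corollary}

\begin{proof}
For every color take beams of apertures $\theta$ and $\theta^*$, with $A_i=A_i^*=0$, $f_i=\xi\cdot e$ and $f_i^*=\beta^2\,\xi\cdot e$. In terms of the horizontal part $p$ of $\xi$, the two measures are $dp$ and $\beta^2dp$. So $p\mapsto p/\beta$ is a symmetric diffeomorphism satisfying (b), and Theorem \ref{thm:main} gives the result for large $L$. A dilation gives it for every $L$.
\end{proof}

In particular, a ray containing all $N$ colors splits at the first face and is reassembled into a single ray at the last. For $N=1$ and $\beta=-1$ the bound on the aperture cannot be raised: a ray of inclination $\theta$ must turn by $2\theta$, and each face turns it by less than $\arccos(1/n_1)$.

\section{The collimated case: Problem III}

Half of the preceding construction solves Problem III.

\begin{theorem}\label{thm:coll}
Let $m\ge2$, and for $1\le i\le N$ let a beam of aperture less than $\arccos(1/n_i)$ be given. There is a system of $\lceil N/2\rceil$ lenses with $C^{m+1}$ faces that, in each color $i$, carries every line of the $i$-th beam to a line of direction $e$. If the beams are symmetric, the faces can be taken to be surfaces of revolution.
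\end{theorem}

\begin{proof}
In Section \ref{subsec:setup} keep only the sign $+$, the faces $U_1,\dots,U_N$ and the unknowns $w_j^+$, and replace the definition of $\omega_N$ by $\omega_N=e$. Step \ref{st:outer} is unchanged. So is Step \ref{st:inner}, with $X_{N+1}$ omitted, because $\omega_N$ was already equal to $e$ in $G^0$. Hence \eqref{eq:bbound} holds. Step \ref{st:curl} is not needed, and Step \ref{st:fixed} gives a fixed point of $w\mapsto\tilde w$. The form $\omega_N\cdot dX_N=d(e\cdot X_N)$ is now exact, so the argument of Step \ref{st:snell} applies. Step \ref{st:physical} is unchanged, and in the symmetric case we restrict to symmetric $w$ as in Step \ref{st:sym}. We obtain $N$ faces after which all rays are vertical. If $N$ is odd, we close the last lens with a horizontal plane.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

We now show that fewer lenses do not suffice in a centered system. Its faces need not be surfaces of revolution, and only the rays near the axis are used.

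\begin{theorem}\label{thm:nec}
Consider a centered system of $k$ lenses in $0<z<L$, and the rays that leave the origin with directions near $e$.
\begin{enumerate}
\item[(a)] If, in each of the $N$ colors, these rays pass through $Le$ and satisfy the sine condition, with magnifications all of the same sign, then $k\ge N$.
\item[(b)] If, in each of the $N$ colors, these rays leave the system in the direction $e$, then $2k\ge N$. If moreover $2k=N$, then
\begin{equation}\label{eq:length}
\frac{U_{2k}(0)}{U_1(0)}\ge\Big(\frac{n_N-1}{n_1-n_N}\Big)^{2(N-1)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z_0=0$, $z_j=U_j(0)$ for $1\le j\le2k$, and $z_{2k+1}=L$. Put $d_j=z_{j+1}-z_j>0$ and $H_j=D^2U_j(0)$. We treat the index $n>0$ as a variable, with $\nu_j=n$ for odd $j$ and $\nu_j=1$ for even $j$.

The axis is a ray for every $n$. At this ray we differentiate with respect to the horizontal part of the initial direction. Let $Y_j$ be the derivative of the horizontal position on the $j$-th face, or on the plane $z=L$ if $j=2k+1$. Let $P_j$ be the derivative of the horizontal part of $\nu_j\omega_j$. By \eqref{eq:snell}, these $2\times2$ matrices satisfy $Y_0=0$, $P_0=I$ and
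\begin{equation}\label{eq:paraxial}
Y_{j+1}=Y_j+\frac{d_j}{\nu_j}P_j,\qquad P_j=P_{j-1}-(\nu_j-\nu_{j-1})H_jY_j.
\end{equation}

We first bound their degree in $n$. For odd $j$, express $Y_{j+1}$ and $P_{j+1}$ in terms of $Y_j$ and $P_{j-1}$. The coefficients for $Y_{j+1}$ involve only the powers $n^{-1}$ and $1$, and those for $P_{j+1}$ only $n^{-1}$, $1$ and $n$. The gaps outside the lenses do not involve $n$. Therefore
\begin{equation}\label{eq:degree}
n^kY_{2k+1}\text{ and }n^kP_{2k}\text{ are polynomials in $n$ of degree at most }2k.
\end{equation}

Next, let a dot denote $d/dn$, and put
\[
\mathcal I(Y,P)=Y^\top P+(n-1)\big(P^\top\dot Y-Y^\top\dot P\big).
\]
Note that $(n-1)\dot\nu_j=\nu_j-1$. With $c=\nu_j-\nu_{j-1}$ we have $(n-1)\dot c=c$, and since $H_j$ is a symmetric matrix, \eqref{eq:paraxial} gives
\begin{align*}
\mathcal I(Y_j,P_j)-\mathcal I(Y_j,P_{j-1})&=\big((n-1)\dot c-c\big)\,Y_j^\top H_jY_j=0,\\
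\mathcal I(Y_{j+1},P_j)-\mathcal I(Y_j,P_j)&=d_j\Big(\frac1{\nu_j}-\frac{(n-1)\dot\nu_j}{\nu_j^2}\Big)P_j^\top P_j=\frac{d_j}{\nu_j^2}P_j^\top P_j.
\end{align*}
Summing, we obtain
\begin{equation}\label{eq:positive}
\mathcal I(Y_{2k},P_{2k})=\sum_{j=0}^{2k-1}\frac{d_j}{\nu_j^2}P_j^\top P_j,\qquad
\mathcal I(Y_{2k+1},P_{2k})=\sum_{j=0}^{2k}\frac{d_j}{\nu_j^2}P_j^\top P_j.
\end{equation}
Both sums are positive definite, since $P_0=I$.

(a) Let $\beta_i$ be the magnifications. At $n=n_i$ we have $Y_{2k+1}=0$ and $P_{2k}=\beta_i^{-1}I$. By \eqref{eq:positive}, $\beta_i^{-1}\dot Y_{2k+1}(n_i)$ is positive definite. So the polynomial $n^k\tr Y_{2k+1}$ has simple zeros at $n_1,\dots,n_N$, with derivatives of the same sign. It must have another zero between any two consecutive ones. By \eqref{eq:degree}, $2k\ge2N-1$, that is, $k\ge N$.

(b) Now $P_{2k}(n_i)=0$ for all $i$, while $P_{2k}(1)=I$. So $N\le2k$ by \eqref{eq:degree}. If $N=2k$, the same facts force
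\[
P_{2k}=p(n)I,\qquad p(n)=n^{-k}\prod_{l=1}^N\frac{n_l-n}{n_l-1}.
\]
Take $n=n_1$, and note that
\[
\lambda:=(n_1-1)|\dot p(n_1)|\le\Big(\frac{n_1-n_N}{n_N-1}\Big)^{N-1}.
\]
Fix a unit vector $v\in\R^2$, and let $t_j=|P_jv|/\nu_j$ and $E=\sum_{j<2k}d_jt_j^2$. By \eqref{eq:positive}, \eqref{eq:paraxial} and the Cauchy--Schwarz inequality,
\[
E\le\lambda\,|Y_{2k}v|\le\lambda\sum_{j<2k}d_jt_j\le\lambda\sqrt{z_{2k}E}.
\]
Hence $z_1=d_0\le E\le\lambda^2z_{2k}$, which gives \eqref{eq:length}.
\end{proof}

For $k=1$, part (b) recovers the impossibility of three colors noted in \cite{GS}. Identity \eqref{eq:positive} is a form of the classical paraxial formula for longitudinal chromatic aberration, and its positivity reflects the known fact that achromats made of one glass give virtual images; see \cite[Chapter 5]{K}.

Together, Corollary \ref{cor:abbe} and Theorems \ref{thm:coll} and \ref{thm:nec} give the following for a point source on the axis, any $N$ distinct indices greater than one, and any apertures less than $\arccos(1/n_N)$.
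\begin{enumerate}
\item The least number of lenses in a centered system solving Problem II is $N$.
\item The least number of lenses in a centered system solving Problem III is $\lceil N/2\rceil$.
\end{enumerate}

\begin{remark}\label{rmk:final}
Our results are existence theorems, and we make no claim that the systems are practical. The sizes of their faces form a geometric progression with a large ratio. For collimators with $2k=N$, inequality \eqref{eq:length} shows that proportions growing exponentially in $N$ cannot be avoided when $n_1-n_N<n_N-1$. Also, the correction cannot extend to a band of wavelengths: by \eqref{eq:positive}, $\dot Y_{2k+1}\neq0$ whenever $Y_{2k+1}=0$. Finally, Theorem \ref{thm:nec} says nothing about tilted systems, in which a prism could send different colors to disjoint parts of one face.
\end{remark}

\end{document}
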